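# Exact likelihood estimation of monotone and multimodal spectral densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a monotone or piecewise monotone spectral density by maximizing the exact Gaussian likelihood of a time series that may have gaps. We prove cube root risk bounds that hold for every set of sampling times. For short memory linear processes with random gaps, we show that the estimator has Chernoff's limit distribution and that the likelihood ratio statistic has a limit free of nuisance parameters. For Gaussian processes, the scale of the Chernoff limit matches a minimax lower bound up to a universal factor. The number and positions of the peaks need not be known, and in the monotone case the Chernoff limit holds for every stationary point of the likelihood.

## 1. Introduction

What is known in advance about the spectrum of a time series is often its shape. Power may decrease with frequency, as in the red noise of geophysics and astronomy, or it may gather around a few peaks. An estimator that uses only this information needs no bandwidth. Anevski and Soulier (2011) introduced two such estimators for a decreasing spectral density, the isotonic regressions of the periodogram and of its logarithm. They obtained the rate $n^{1/3}$ and Chernoff's limit distribution for both.

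Three problems stand between these results and their use. First, spectra have peaks at unknown frequencies. Davies and Kovac (2004) and Matsuda and Miyatake (2021) give methods for this situation, and the latter ask for an extension of the limit theory to piecewise monotone spectra. Second, the limit involves the derivative of the spectral density, so it does not directly give confidence intervals. Third, records have gaps. The periodogram can be corrected for missing values [Parzen (1963), Dunsmuir and Robinson (1981)]. But gaps spread the power of the peaks over all frequencies, and the resulting noise remains after the bias is removed.

We solve all three problems by means of the exact Gaussian likelihood. This likelihood is not concave, and it is not a sum of terms each involving one frequency. The estimator is therefore not the slope of the concave majorant of any explicit process. To our knowledge no pointwise limit distribution was known for it, even for complete records. Dahlhaus and Polonik (2006) give global rates for Whittle-type likelihoods under shape constraints. For the exact likelihood, Rousseau, Chopin and Liseo (2012) give posterior rates for complete records, and Wang and Ghosh (2026) prove consistency of a sieve estimator at irregular sites. Pivotal likelihood ratio limits for monotone functions go back to Banerjee and Wellner (2001). See Bagchi, Banerjee and Stoev (2016) for monotone trends with dependent errors.

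For an integrable function $\varphi$ on $[0,\pi]$, put $\gamma_\varphi(k)=2\int_0^\pi\varphi(t)\cos(kt)\,dt$. Let $\{X_k\}$ be a centered stationary sequence with spectral density $f$, so that $\operatorname{cov}(X_0,X_k)=\gamma_f(k)$. We observe $X=(X_j)_{j\in S}$, where $S\subset\mathbb Z$ has $n$ elements. With $e_t=(e^{ijt})_{j\in S}$, define
$$\Sigma_\varphi=(\gamma_\varphi(j-k))_{j,k\in S}=2\int_0^\pi\varphi(t)\operatorname{Re}(e_te_t^*)\,dt,\qquad R_g=\Sigma_g^{-1}.$$
The Gaussian log-likelihood, which we also use for non-Gaussian data, is
$$\ell(g)=-\tfrac12\log\det\Sigma_g-\tfrac12X^\top R_gX.\tag{1}$$
Its derivative at $g$ in the direction $\varphi$ is $\int\varphi s_g$, where
$$s_g(t)=|e_t^*R_gX|^2-e_t^*R_ge_t.\tag{2}$$

**Definition 1.** Fix $0<a<b$. Let $\mathcal F_m$ be the set of functions $g:[0,\pi]\to[a,b]$ for which $[0,\pi]$ can be split into $m$ possibly empty intervals, called pieces, on which $g$ is alternately nonincreasing and nondecreasing, starting with either. Let $\mathcal F^\downarrow\subset\mathcal F_1$ consist of the nonincreasing functions.

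The bounds $a$ and $b$ make these sets compact, and they may tend to $0$ and $\infty$. We consider two estimators.

(i) The monotone estimator $\hat f$ is any stationary point of $\ell$ on $\mathcal F^\downarrow$, that is, any $\hat f\in\mathcal F^\downarrow$ such that $\int(g-\hat f)s_{\hat f}\le0$ for all $g\in\mathcal F^\downarrow$. Every local maximizer qualifies.

(ii) The multimodal estimator $\tilde f$ is any maximizer of $\ell$ over $\mathcal F_m$.

Section 2 characterizes the estimators. Section 3 gives finite sample risk bounds for arbitrary $S$, one of which covers long memory. Section 4 states the main results, Theorems 6 and 7, and a lower bound. Section 5 compares the likelihood with the periodogram in an example, and Section 6 proves the results of Section 4.

## 2. Characterization of the estimators

We write $\|\varphi\|_V$ for the sum of the supremum norm and the total variation of $\varphi$. For matrices, $\|M\|$ is the operator norm and $\|M\|_F$ is the Frobenius norm. The matrix $\Sigma_\varphi$ is a compression of the operator of multiplication by $2\pi\varphi$. Hence $2\pi aI\le\Sigma_g\le2\pi bI$ for $g\in\mathcal F_m$, and
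$$\|\Sigma_\varphi\|\le\min(2\pi\|\varphi\|_\infty,\,2n\|\varphi\|_1),\qquad\Sigma_\varphi^2\le2\pi\Sigma_{\varphi^2},\qquad\|\Sigma_\varphi\|_F^2\le4\pi n\|\varphi\|_2^2.\tag{3}$$

By Helly's theorem and dominated convergence, $\ell$ attains its maximum on $\mathcal F^\downarrow$ and on $\mathcal F_m$, with or without a constraint $g(t_0)=\theta$. We work with measurable selections.

Let $I$ be an interval with endpoints $t_-<t_+$. Consider the functions on $I$ that are monotone in a given direction and take values in $[a_I,b_I]$. We call $g$ *stationary on $I$* if its restriction is such a function and $\int_I(g'-g)s_g\le0$ for every other such function $g'$. Then $\hat f$ is stationary on $[0,\pi]$, and $\tilde f$ is stationary on each of its pieces, with $[a_I,b_I]=[a,b]$. We state the characterization for the nonincreasing direction. The other case is symmetric.

**Theorem 1.** *Let $g$ be nonincreasing on $I$ with values in $[a_I,b_I]$. Put $G(t)=\int_{t_-}^ts_g$, let $T$ be the set of maximizers of $G$ on $[t_-,t_+]$, and put*
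$$\tau(c)=t_-+\operatorname{Leb}\{t\in I:g(t)>c\}.$$
*Then $g$ is stationary on $I$ if and only if $\tau(c)\in T$ for all $c\in(a_I,b_I)$. In that case $g$ is constant on every subinterval of $I$ disjoint from $T$. It equals $b_I$ to the left of $T$ and $a_I$ to the right of $T$.*

*Proof.* Since $g-a_I=\int_{a_I}^{b_I}1\{g>c\}\,dc$, we have
$$\int_I(g-a_I)s_g=\int_{a_I}^{b_I}G(\tau(c))\,dc.$$
The same computation shows that the largest value of $\int_I(g'-a_I)s_g$ is $(b_I-a_I)\max G$. So $g$ is stationary if and only if $\tau(c)\in T$ for almost every $c$, and then for every $c$ by right continuity. If $g(s)>c>g(t)$, then $\tau(c)\in[s,t]$, so $[s,t]$ meets $T$. Taking $c$ close to $b_I$ or $a_I$ gives the last claim. ∎

Since $s_g$ is a trigonometric polynomial, the estimators are step functions unless the score vanishes identically. Stationarity also says that $g$ is the $L^2$ projection of $g+s_g$ on the constraint set. Thus $\hat f$ can be sought by projected gradient ascent, with one isotonic regression at each step.

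## 3. Risk bounds for arbitrary sampling times

**Assumption 1.** $X_k=\sum_{j\in\mathbb Z}\beta_j\varepsilon_{k-j}$, where $\sum\beta_j^2<\infty$ and the $\varepsilon_j$ are i.i.d. with mean zero, variance one and $\mathbb E\exp(c\varepsilon_0^2)<\infty$ for some $c>0$.

**Theorem 2.** *Let Assumption 1 hold and let $f\in\mathcal F_m$. Put $\kappa=C(mb/a)^C$, where $C$ depends only on the law of $\varepsilon_0$. For every $S$ and every $u\ge1$, with probability at least $1-Ce^{-u}$, all $g\in\mathcal F_m$ satisfy*
$$\min\Big\{\ell(f)-\ell(g),\ \int(f-g)s_g\Big\}\ge\frac{\|\Sigma_g-\Sigma_f\|_F^2}{\kappa b^2}-\kappa(n^{1/3}+u).\tag{4}$$
*In particular, $\|\Sigma_g-\Sigma_f\|_F^2\le\kappa^2b^2(n^{1/3}+u)$ for $g=\tilde f$, and also for $g=\hat f$ if $f\in\mathcal F^\downarrow$.*

For fixed $m$, $a$ and $b$, the total squared error over all $n^2$ covariances is thus of order $n^{1/3}$, whatever the sampling times.

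In the next result the model may be wrong, and the dependence on $b/a$ is logarithmic. Let $X\sim N(0,\Gamma)$ with $\Gamma$ positive definite, and let $\lambda_j$ be the eigenvalues of $P_g=\Gamma^{1/2}R_g\Gamma^{1/2}$. The Kullback–Leibler divergence and the negative logarithm of the Hellinger affinity between $N(0,\Gamma)$ and $N(0,\Sigma_g)$ are
$$\mathrm{KL}(g)=\tfrac12\sum_j(\lambda_j-1-\log\lambda_j),\qquad H(g)=\tfrac12\sum_j\log\frac{1+\lambda_j}{2\sqrt{\lambda_j}}.$$

**Theorem 3.** *Put $\Lambda=\log(enb/a)$. There is a constant $C$, depending only on $m$, such that for every $S$ and $\Gamma$,*
$$\mathbb EH(\tilde f)\le\inf_{g\in\mathcal F_m}\mathrm{KL}(g)+C(\Lambda^{5/3}n^{1/3}+\Lambda^3).$$

**Remark 1.** Suppose that $X$ is Gaussian, $f$ is nonincreasing, $f(\pi)>0$, and $f(t)=O(t^{-2d})$ with $d<1/2$. Take $a=1/n$ and $\log b=\log^2n$. Then $\mathrm{KL}(f\wedge b)=O(n\int(f-b)_+)\to0$. So under long memory the risk is $O(n^{1/3}\log^{10/3}n)$, uniformly in $S$.

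Both proofs use the following inequality. It combines the Hanson–Wright inequality [Rudelson and Vershynin (2013)] with Dirksen (2015), Theorem 3.5. Let $\mathcal M$ be a set of symmetric matrices, and let $\mathcal E_F(x)$ and $\mathcal E(x)$ be the logarithms of its covering numbers in the Frobenius and operator norms. For $u\ge1$, with probability at least $1-Ce^{-u}$,
$$\sup_{\mathcal M}|\varepsilon^\top M\varepsilon-\operatorname{tr}M|\le C\Big\{\int_0^\infty\big(\mathcal E_F^{1/2}+\mathcal E\big)\,dx+\sqrt u\sup_{\mathcal M}\|M\|_F+u\sup_{\mathcal M}\|M\|\Big\}.\tag{5}$$
Put $Z(M)=X^\top MX-\operatorname{tr}(M\Sigma_f)$. Under Assumption 1, $X=A\varepsilon$ with $AA^\top=\Sigma_f$. So (5) also bounds $Z(M)$, with the extra factor $\|\Sigma_f\|$.

**Lemma 4.** *Let $b=1$, $f\le1$ and $\mathcal G\subset\mathcal F_m$. For $g\in\mathcal G$ let $M_g$ be symmetric, with $\|M_g\|\le1$ and $\|M_g\|_F\le\sigma$. Suppose that $M_g-M_{g'}$ is no larger than $\Sigma_{g-g'}$ in each of the two norms. Then, with probability at least $1-Ce^{-u}$,*
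$$\sup_{\mathcal G}|Z(M_g)|\le Cm^C\{n^{1/4}\sigma^{1/2}+\log^2(en)+\sigma\sqrt u+u\}.$$

*Proof.* Each $g$ is the difference of two monotone functions bounded by $Cm$, so it suffices to cover the monotone functions with values in $[0,1]$. Their $L^2$ entropy is at most $C/x$ [van der Vaart and Wellner (1996), Theorem 2.7.5]. By (3), $\mathcal E_F(x)\le Cm\sqrt n/x$, and $\mathcal E_F$ vanishes beyond $2\sigma$.

For the operator norm, round the values of a monotone function to multiples of $x$, and move each of the at most $1/x$ jumps to a grid of mesh $x/n$. By (3) this changes $\Sigma_g$ by at most $Cx$. Hence $\mathcal E(x)\le Cm^Cx^{-1}\log(Cn/x)$ for $x\le2$. For $x<n^{-2}$ we use instead the volume bound $\mathcal E(x)\le n^2\log(C/x)$. Now apply (5). ∎

*Proof of Theorem 2.* By scaling we may take $b=1$. Put $h=g-f$ and $x=\|\Sigma_h\|_F$. Let $\lambda_j\in[a,1/a]$ be the eigenvalues of $R_g\Sigma_f$. Direct computation gives
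$$2\{\ell(f)-\ell(g)\}=\sum_j(\lambda_j-1-\log\lambda_j)+Z(R_g-R_f),$$
$$2\int(f-g)s_g=\sum_j(\lambda_j-1)^2-Z(R_g\Sigma_hR_g).$$
Both sums are at least $ca^2x^2$.

We have $R_g-R_{g'}=-R_g\Sigma_{g-g'}R_{g'}$. After division by $Ca^{-C}$, each of the two matrices inside $Z$ therefore satisfies the conditions of Lemma 4, with $\|M_g\|_F\le x$. Apply the lemma to the sets $\{x\le2^j\}$, $j\ge0$, with $u+j$ in place of $u$. By Young's inequality, for a given $\vartheta\in(0,1)$ and with probability at least $1-Ce^{-u}$,
$$|Z(M_g)|\le\vartheta x^2+C(m/\vartheta)^C(n^{1/3}+u)\qquad\text{for all }g.$$
Taking $\vartheta=ca^C$ proves (4). For each of the two estimators the left-hand side of (4) is nonpositive. ∎

*Proof of Theorem 3.* Fix $g_*\in\mathcal F_m$. For all $g$ we have $H(g)\le H(g_*)+n\Lambda/4$, and $H(g_*)\le\mathrm{KL}(g_*)/2$. We may therefore assume $\mathrm{KL}(g_*)\le n\Lambda$. This implies $\|P_g\|\le e^{C\Lambda}$ for all $g$.

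Put $M_g=\log\{(I+P_g)/2\}$. This is a matrix version of the usual device of averaging a density with the true one [van de Geer (2000)]. Write $X=\Gamma^{1/2}\varepsilon$ and $Z_g=\varepsilon^\top M_g\varepsilon-\operatorname{tr}M_g$, and let $\ell_\Gamma$ be (1) with $\Gamma$ in place of $\Sigma_g$. Since $P_g-I\ge2M_g$,
$$\ell(g)-\ell_\Gamma=\tfrac12\log\det P_g-\tfrac12\varepsilon^\top(P_g-I)\varepsilon\le-2H(g)-Z_g.$$
As $\ell(\tilde f)\ge\ell(g_*)$, it follows that
$$\mathbb EH(\tilde f)\le\mathrm{KL}(g_*)+\mathbb E\sup_g\{|Z_g|-H(g)\}.$$

Comparing eigenvalues gives $\|M_g\|\le C\Lambda$ and $\|M_g\|_F^2\le C\Lambda H(g)$. The logarithm is operator monotone, so $e^{-x}\Sigma_g\le\Sigma_{g'}\le e^x\Sigma_g$ implies $\|M_g-M_{g'}\|\le x$.

For $x\le\Lambda$, round $\log g$ to a grid of mesh $x$. Then move the at most $C\Lambda/x$ jumps to a grid of mesh $cax\min(x,1)/(nb\Lambda)$. By (3),
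$$\mathcal E(x)\le C\Lambda x^{-1}\{\Lambda+\log_+(1/x)\},\qquad\mathcal E_F(x)\le\mathcal E(x/\sqrt n).$$
With the volume bound for $x<n^{-2}$, (5) gives, for $y\ge1$ and with probability at least $1-Ce^{-u}$,
$$\sup_{H(g)\le y}|Z_g|\le C\{\Lambda n^{1/4}(\Lambda y)^{1/4}+\Lambda^3+\sqrt{\Lambda yu}+\Lambda u\}\le\frac y4+C(\Lambda^{5/3}n^{1/3}+\Lambda^3+\Lambda u).$$
Apply this with $y=2^jC\Lambda$ and $u+j$ for $j\ge0$, and integrate over $u$. ∎

## 4. Limit distributions

### 4.1. Assumptions and the effective spectrum

We now observe a record of length $N$ with gaps, $S=\{1\le j\le N:\xi_j=1\}$, and let $N\to\infty$.

**Assumption 2.** Assumption 1 holds, $\sum|j|^\alpha|\beta_j|<\infty$ for some $\alpha\in(1/2,1)$, and $f>0$ on $[0,\pi]$. The function $f$ is monotone between turning points $0<\omega_1<\dots<\omega_{m-1}<\pi$. These are local extrema, near which $|f(t)-f(\omega_i)|\ge c|t-\omega_i|^\nu$ for some $\nu\ge1$. The bounds $a=a_N$ and $b=b_N$ satisfy $a\le f\le b$ for large $N$, and $b/a=N^{o(1)}$.

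For $m=1$ there are no turning points, and $f$ may have flat parts. The choice $a=1/\log N$, $b=\log N$ is always allowed. Every nonconstant ARMA spectral density without zeros satisfies the conditions on $f$ for some $m$, because it is analytic.

**Assumption 3.** The sequence $\{\xi_j\}$ takes values in $\{0,1\}$, is stationary, and is independent of $\{X_k\}$. Its uniform mixing coefficients $\mu(k)$ are summable, and $p_k=\mathbb P(\xi_0=\xi_k=1)>0$ for all $k$.

This covers complete records, values missing independently, and gaps generated by a two-state Markov chain with positive transition probabilities.

**Lemma 5.** *Under Assumptions 2 and 3, the limit in probability*
$$f_*(t)=\lim_{N\to\infty}\frac{N}{2\pi\,e_t^*R_fe_t}$$
*exists, is nonrandom and is continuous in $t$. It equals $f$ for complete records. In general*
$$f\le f_*\le f_{\rm per},\qquad\text{where}\quad f_{\rm per}(t)=\frac1{2\pi p_0^2}\sum_kp_k\gamma_f(k)e^{ikt}.$$

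The function $f_*$ is the minimum variance spectrum of Capon (1969) for the sampled process. The function $f_{\rm per}$ is the limiting mean of the periodogram of the zero-filled record, divided by $p_0^2$.

### 4.2. The limit distribution of the estimators

Let $W$ be a standard two-sided Brownian motion. Chernoff's distribution is the law of $\zeta=\arg\max_x\{W(x)-x^2\}$.

**Theorem 6.** *Let Assumptions 2 and 3 hold. Let $f$ be differentiable at $t_0\in(0,\pi)$, with $f'(t_0)\ne0$. Then*
$$N^{1/3}\{\tilde f(t_0)-f(t_0)\}\xrightarrow{\mathcal L}2\{\pi f_*^2(t_0)|f'(t_0)|\}^{1/3}\zeta.$$
*If $f$ is nonincreasing, the same holds for $\hat f$, for any choice of stationary points.*

For complete records the limit is that of Anevski and Soulier (2011), Theorem 5.

### 4.3. The limit distribution of the likelihood ratio

Let $\mathcal C=\mathcal F_m$. If $f$ is nonincreasing, one may also take $\mathcal C=\mathcal F^\downarrow$. Put
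$$\mathrm{LR}_N(\theta)=2\Big\{\max_{g\in\mathcal C}\ell(g)-\max_{g\in\mathcal C,\ g(t_0)=\theta}\ell(g)\Big\}.$$

Let $v$ be the slope of the least concave majorant of $W(x)-x^2$. Form the majorants on the two half-lines separately. Let $v^0$ be the maximum of the slope and $0$ for $x<0$, and the minimum of the slope and $0$ for $x>0$. Banerjee and Wellner (2001) showed that almost surely $v=v^0$ outside a bounded set, and introduced
$$\mathbb D=\int\{v(x)^2-v^0(x)^2\}\,dx.$$

**Theorem 7.** *Under the assumptions of Theorem 6, $\mathrm{LR}_N(f(t_0))\xrightarrow{\mathcal L}\mathbb D$.*

Thus $\{\theta:\mathrm{LR}_N(\theta)\le d\}$, with $d$ a quantile of $\mathbb D$, is an asymptotic confidence set for $f(t_0)$. It requires no estimate of $f'$, of $f_*$, of the fourth cumulant or of the law of the gaps. The number of pieces can also be left to the data.

**Corollary 8.** *Let $\hat m$ maximize $\max_{\mathcal F_k}\ell-k\sqrt N$ over $1\le k\le\log N$. Under the assumptions of Theorem 6, $\mathbb P(\hat m=m)\to1$. Hence Theorems 6 and 7 hold with $\mathcal F_{\hat m}$ in place of $\mathcal F_m$.*

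### 4.4. A local minimax lower bound

The scale in Theorem 6 is optimal up to a factor that depends neither on the spectrum nor on the gaps.

**Theorem 9.** *Under the assumptions of Theorem 6, let $U$ be a neighborhood of $f$ in the supremum norm. Let $\mathbb E_g$ refer to the Gaussian process with spectral density $g$. Then*
$$\liminf_{N\to\infty}\ \inf_{\hat\theta}\ \sup_{g\in U\cap\mathcal F_m}N^{2/3}\,\mathbb E_g\{\hat\theta-g(t_0)\}^2\ge\tfrac18\{6\pi f_*^2(t_0)|f'(t_0)|\}^{2/3},$$
*where the infimum is over all estimators.*

**Remark 2.** The limit theorems assume short memory and sub-Gaussian innovations, and they exclude periodic gaps. For long memory we prove only Theorem 3. Theorem 7 uses global maxima, even in the monotone case.

## 5. Comparison with the periodogram

**Example 1.** Let $X_k=\rho X_{k-1}+\varepsilon_k$ with $0<\rho<1$, and let each value be observed independently with probability $p$. The spacings between observed times are geometric. The observed values have a Markov covariance, so $e_t^*R_fe_t$ is a sum over consecutive pairs of observations. This gives
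$$\frac1{2\pi f_*(t)}=p^2\sum_{k\ge1}(1-p)^{k-1}|e^{ikt}-\rho^k|^2\,\frac{1-\rho^2}{1-\rho^{2k}}.$$
The first term alone shows that $f_*\le f/p^2$ for every $\rho$. On the other hand,
$$\frac{f_{\rm per}(t)}{f(t)}=1+\frac{1-p}{p}\cdot\frac{|e^{it}-\rho|^2}{1-\rho^2},$$
which is unbounded as $\rho\to1$. Table 1 evaluates these formulas.

**Table 1.** *Effective spectra at $t=\pi/2$ when one value in ten is missing*

| $\rho$ | $f_*/f$ | $f_{\rm per}/f$ | $(f_{\rm per}/f_*)^2$ |
|---|---|---|---|
| 0.5 | 1.12 | 1.19 | 1.13 |
| 0.9 | 1.12 | 2.06 | 3.39 |
| 0.99 | 1.12 | 12.06 | 116 |

In Theorem 6 the record length needed for a given accuracy is proportional to $f_*^2$. The last column is the factor by which it would grow if $f_*$ were replaced by $f_{\rm per}$, the level at which the periodogram fluctuates.

## 6. Proofs of the results of Section 4

Assumptions 2 and 3 are in force. We write $A\prec B$, or $A=O_\prec(B)$, if for every $\delta>0$ the probability that $|A|\le N^\delta B$ holds simultaneously for all values of the parameters involved tends to one. The letter $\eta$ denotes a positive constant that may decrease from line to line. Put
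$$R=R_f,\qquad y_t=Re_t,\qquad h=g-f.$$
Uniformly over $g\in\mathcal F_m$, the quantities $\|R_g\|$, $\|\Sigma_g\|$ and $\|h\|_V$ are at most $N^{o(1)}$.

The proof has three parts. We first split the Fisher information into a multiplication operator and an integral operator $K$, which couples distinct frequencies. We then show that $K$ has a negligible effect on the estimator. What remains near $t_0$ is an isotonic regression problem.

### 6.1. The Fisher information

For any $S\subset\mathbb Z$, let $R^S$ be the inverse of $(\gamma_f(j-k))_{j,k\in S}$ on $\ell^2(S)$, extended by zeros. For a matrix $B$, put
$$[B]_\alpha=\sup_j\sum_k(1+|j-k|)^\alpha|B_{jk}|.$$
The first claim below is a uniform Wiener lemma, proved by the squaring argument of Jaffard (1990) and Sun (2007).

**Lemma 10.** *We have $\sup_S[R^S]_\alpha\le C$. If $S$ and $S'$ differ in one point, then $\sum_{j,k}|R^S_{jk}-R^{S'}_{jk}|\le C$. If they agree on $[j-L,j+L]$, then $\sum_k|R^S_{jk}-R^{S'}_{jk}|\le C(1+L)^{-\alpha}$.*

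*Proof.* The norm $[\cdot]_\alpha$ is submultiplicative, and $[B^2]_\alpha\le2[B]_0[B]_\alpha$. By the Cauchy–Schwarz inequality,
$$[B]_0\le(2L+1)^{1/2}\|B\|+L^{-\alpha}[B]_\alpha.$$
For symmetric $B$ we may take $L=[B]_\alpha/\|B\|\ge1$, which gives $[B^2]_\alpha\le6\|B\|^{1/2}[B]_\alpha^{3/2}$.

Apply this to the powers of $B=I-\Sigma_f/(2\pi\max f)$. Assumption 2 gives $[B]_\alpha\le C$ and $\|B\|\le\rho<1$, uniformly in $S$. The numbers $x_i=[B^{2^i}]_\alpha\,\rho^{-2^i}$ satisfy $x_{i+1}\le6x_i^{3/2}$, so $\log x_i\le C(3/2)^i$. Writing $k$ in binary, we get
$$[B^k]_\alpha\le\rho^k\exp\{Ck^{\log_2(3/2)}\}.$$
Summing the Neumann series proves the first claim.

Now extend the covariance matrix and its inverse by the identity outside $S$, and call the results $\bar\Sigma^S$ and $\bar R^S$. Then
$$\bar R^S-\bar R^{S'}=\bar R^S(\bar\Sigma^{S'}-\bar\Sigma^S)\bar R^{S'}.$$
The $(l,l')$ entry of the middle factor is bounded by $|\gamma_f(l-l')|+1\{l=l'\}$. It vanishes unless $l$ or $l'$ lies in the symmetric difference of $S$ and $S'$. The other two claims now follow from the first. ∎

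Let $S_\infty=\{j\in\mathbb Z:\xi_j=1\}$, and define
$$U_j(t)=\sum_kR^{S_\infty}_{jk}e^{i(k-j)t},\qquad w(t)=\mathbb EU_0(t),\qquad c_t(k)=\mathbb E\{U_k(t)\overline{U_0(t)}\}-w(t)^2.$$
The sequence $U_j(t)$ is stationary in $j$, bounded, and uniformly $\alpha$-Hölder in $t$. The function $w$ is real, by symmetry and stationarity.

By Lemma 10, $U_j$ lies within $C(1+L)^{-\alpha}$ of a function of $\xi_{j-L},\dots,\xi_{j+L}$. Since $\mu$ is decreasing and summable, $\mu(k)=O(1/k)$. Taking $L=\lfloor|k|/3\rfloor$ gives
$$|c_t(k)|\le C(1+|k|)^{-\alpha}.$$

Write $y_t(j)=e^{ijt}U_j^N(t)$, with $U^N_j=0$ for $j\notin S$. Lemma 10 shows that the $U^N_j$ are bounded, that $\sum_{j=1}^N|U_j^N-U_j|\le CN^{1-\alpha}\le C\sqrt N$, and that changing one $\xi_l$ changes the vector $(U_j^N)_j$ by at most $C$ in $\ell^1$.

We use the following inequality of Kontorovich and Ramanan (2008), Theorem 1.1, whose mixing coefficients are bounded by $2\mu$. If changing one coordinate changes $F(\xi_1,\dots,\xi_N)$ by at most $C$, then
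$$\mathbb P(|F-\mathbb EF|>x\sqrt N)\le2e^{-cx^2}.\tag{6}$$

*Proof of Lemma 5.* Since $e_t^*Re_t=\sum_jU_j^N(t)$, (6) shows that $f_*=1/(2\pi w)$. For complete records $R^{\mathbb Z}$ is the Toeplitz operator with symbol $1/(2\pi f)$, so $f_*=f$. In general $R^S\le R^{\mathbb Z}$, which gives $f\le f_*$. Finally, $n^2\le(e_t^*Re_t)(e_t^*\Sigma_fe_t)$, and hence
$$(\mathbb En)^2\le\mathbb E(e_t^*Re_t)\,\mathbb E(e_t^*\Sigma_fe_t).$$
Dividing by $N^2$ gives $w>0$ and $f_*\le f_{\rm per}$. ∎

Define
$$q=2\pi w^2=\frac1{2\pi f_*^2},\qquad K\psi(t)=\sum_kc_t(k)\gamma_\psi(k)e^{ikt},$$
and the normalized Fisher information
$$Q_N(\varphi,\psi)=\frac1{2N}\operatorname{tr}(R\Sigma_\varphi R\Sigma_\psi)=\frac1N\int\varphi(t)\,y_t^*\Sigma_\psi y_t\,dt.$$
Let $F_N\psi$ be the Fejér mean of order $N$ of the even extension of $\psi$.

**Lemma 11.** *Uniformly in $t$, in bounded $\varphi$ and in $\psi$ of bounded variation,*
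$$N^{-1}y_t^*\Sigma_\psi y_t=q(t)F_N\psi(t)+K\psi(t)+O_\prec(N^{-1/2}\|\psi\|_V),\tag{7}$$
$$Q_N(\varphi,\psi)=\int\varphi\,(q\psi+K\psi)+O_\prec\big((N^{-1}\|\varphi\|_\infty+N^{-1/2}\|\varphi\|_1)\|\psi\|_V\big).\tag{8}$$
*For every $L\ge1$,*
$$\|K\psi\|_\infty\le C\min\Big\{\|\psi\|_2,\ \ \|\psi\|_1^\alpha\|\psi\|_V^{1-\alpha},\ \sum_{|k|\le L}|\gamma_\psi(k)|+L^{1/2-\alpha}\|\psi\|_2\Big\}.\tag{9}$$
*Moreover, for all such $\psi$,*
$$\|\Sigma_\psi\|_F^2\ge cN\|\psi\|_2^2-C\|\psi\|_V^2,\qquad\int\psi\,(q\psi+K\psi)\ge c\|\psi\|_2^2,\tag{10}$$
*where the first inequality holds on an event of probability tending to one.*

*Proof.* We use repeatedly that $|\gamma_\psi(k)|\le C\min\{\|\psi\|_1,\|\psi\|_V/(1+|k|)\}$. With Parseval's identity and the bound on $c_t(k)$, this gives (9).

Put $V_k(t)=\sum_jU^N_{j+k}(t)\overline{U_j^N(t)}$. Then
$$y_t^*\Sigma_\psi y_t=\sum_{|k|<N}\gamma_\psi(k)e^{ikt}V_k(t),\qquad\mathbb EV_k(t)=(N-|k|)\{w(t)^2+c_t(k)\}+O(\sqrt N).$$
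Apply (6) for all $k$ and for $t$ in a grid of polynomial size. By Hölder continuity, $V_k(t)-\mathbb EV_k(t)\prec\sqrt N$ uniformly in $k$ and $t$. Summing over $k$ costs a factor $\log N$. Replacing the weights $(1-|k|/N)_+$ by $1$ in the term containing $c_t(k)$ costs $O(N^{-\alpha}\|\psi\|_V)$. This proves (7). Then (8) follows from $\|F_N\psi-\psi\|_1\le C\|\psi\|_VN^{-1}\log N$.

Next, $\|\Sigma_\psi\|_F^2=\sum_kn_k\gamma_\psi(k)^2$, where $n_k$ counts the pairs in $S$ at lag $k$. Since $p_k\to p_0^2$, we have $\inf_kp_k>0$. By (6), $n_k\ge cN$ for all $|k|\le N/2$ with probability tending to one. Parseval's identity then gives the first part of (10). Finally, $NQ_N(\psi,\psi)\ge c\|\Sigma_\psi\|_F^2$. Letting $N\to\infty$ in (8) with $\psi$ fixed gives the second part. ∎

### 6.2. Expansion of the score

For an interval $J$, write $\Sigma_J=\Sigma_{1_J}$ and $\delta_J^2=\int_J|\Sigma_hy_t|^2\,dt$.

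**Lemma 12.** *Uniformly in $g\in\mathcal F_m$ and in intervals $J$,*
$$\int_J(s_g-s_f)+NQ_N(1_J,h)\prec\delta_J^2+N^{1/4}(1+\delta_J)^{1/2}.\tag{11}$$
*If $\|h\|_2\prec N^{-1/3}$, then uniformly in $\varphi$ of bounded variation,*
$$N^{-1}\int\varphi s_g=-\int\varphi\,(qh+Kh)+O_\prec(N^{-1/2}\|\varphi\|_V).\tag{12}$$

*Proof.* By (2),
$$2\int_Js_g=Z(R_g\Sigma_JR_g)-\operatorname{tr}(R_g\Sigma_JR_g\Sigma_h).$$
So the left-hand side of (11) equals $\frac12Z(M)-\frac12\operatorname{tr}(M\Sigma_h)$, where $M=R_g\Sigma_JR_g-R\Sigma_JR$. Put $z_t=\Sigma_hy_t$. Then $R_ge_t=y_t-R_gz_t$, so
$$\tfrac12\operatorname{tr}(M\Sigma_h)=\int_Jz_t^*(R_g\Sigma_hR_g-2R_g)z_t\,dt\prec\delta_J^2.$$

With $D=R_g-R=-R_g\Sigma_hR$, we have $M=D\Sigma_JR_g+R\Sigma_JD$. Since $\|\Sigma_hR\Sigma_J^{1/2}\|_F^2=2\delta_J^2$, it follows that $\|M\|_F\le N^{o(1)}\delta_J$. Condition on $\xi$. After rescaling by $N^{o(1)}$, apply Lemma 4 with $u=\log^2N$ to the sets $\{g:\delta_J\le2^j\}$, $j\ge0$. Do this for all $J$ with endpoints in a grid of mesh $N^{-3}$. The grid suffices because $s_g\prec N^2$. By (3),
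$$\delta_J^2\le C\|\Sigma_h\|_F^2\le CN\|h\|_2^2\le N^{1+o(1)}.$$
Hence there are $O(\log N)$ values of $j$, and the term $\sigma\sqrt u$ is absorbed by $N^{1/4}\sigma^{1/2}$. This proves (11).

If $\|h\|_2\prec N^{-1/3}$, the last display shows that the bound in (11) is $O_\prec(N^{1/3})$. Also $\int_Js_f=\frac12Z(R\Sigma_JR)\prec\sqrt N$, by the Hanson–Wright inequality and the same grid. A function $\varphi$ is a mixture of indicators of intervals with total weight at most $C\|\varphi\|_V$. So (12) follows from (8). ∎

### 6.3. The influence of distant frequencies

From now on $\theta=f(t_0)$ and $f'(t_0)<0$. The case $f'(t_0)>0$ is symmetric.

The term $Kh$ in (12) could a priori be as large as $h$ itself. We show that it is smaller. Groeneboom (1996) removes a similar term, in interval censoring, by estimating smooth functionals. Here we construct a test function from the estimator.

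**Lemma 13.** *Let $g$ be $\hat f$, $\tilde f$, or a maximizer of $\ell$ over $\mathcal C$ subject to $g(t_0)=\theta$. With probability tending to one, $g$ is nonincreasing on a fixed neighborhood of $t_0$, and*
$$\|h\|_2\prec N^{-1/3},\qquad\|Kh\|_\infty\prec N^{-1/3-\eta}.\tag{13}$$

*Proof.* In each case the left-hand side of (4) is nonpositive. Theorem 2 and (10) therefore give the first bound.

*Step 1: the pieces.* Every interval of length $\rho$ contains a point at which $|h|\le\rho^{-1/2}\|h\|_2$. Put $\rho_0=N^{-1/9}$ and $\rho_{i+1}=\rho_i^{1/(4\nu)}$. Let $\omega$ be a turning point, say a maximum. Choose such a point $x_0$ within $\rho_0$ of $\omega$. For $i=1,2$, choose such points $x_{-i}<\omega<x_i$ at distances between $\rho_i$ and $2\rho_i$ from $\omega$.

At all five points $h\prec N^{-5/18}$. Since $f$ is $1/2$-Hölder, $f(\omega)-f(x_{\pm i})\le C\rho_i^{1/2}$ for $i=0,1,2$. Assumption 2 gives $f(\omega)-f(x_{\pm i})\ge c\rho_{i-1}^{1/4}$ for $i=1,2$. Hence, with probability tending to one,
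$$g(x_{-2})<g(x_{-1})<g(x_0)>g(x_1)>g(x_2).$$

Each of the $m-1$ intervals $[x_{-1},x_1]$ must contain a boundary between pieces of $g$, and this accounts for all the boundaries. Let $E$ be the union of the intervals $(x_{-1},x_1)$. Outside $E$, the pieces of $g$ and their directions agree with those of $f$. For $m=1$ the set $E$ is empty, and the directions agree because $f$ is not constant. An open interval that meets $E$ and on which $g$ is constant lies in one of the intervals $(x_{-2},x_2)$. These have total length $O(N^{-\eta})$.

The function $g$ is stationary on each piece. In the constrained case we split the piece containing $t_0$ at $t_0$, and use the ranges $[\theta,b]$ on the left and $[a,\theta]$ on the right. Outside $E$, the function $f$ takes its values in the range of the piece.

*Step 2: a test function.* Put $\Delta=N^{-1/24}$. Consider a piece $I$, say nonincreasing, with $G$ and $T$ as in Theorem 1. From each interval $[j\Delta,(j+1)\Delta]$ that meets $T$, select the smallest and the largest point of $T$. These points cut $I$ into $O(1/\Delta)$ open cells.

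Call a cell *short* if its length is at most $\Delta$ and both of its endpoints lie in $T$. Every other cell is disjoint from $T$, so $g$ is constant on it. Call such a cell *bad* if it meets $E$, and *flat* otherwise. Over all pieces, define $\bar h$ as follows:

- on a short cell, $\bar h$ is the mean of $h$ with weight $q$;
- on a flat cell, $\bar h=h$;
- on a bad cell, $\bar h=0$.

Let $\varphi$ be $\bar h$ truncated at $\pm N^{-7/24}$. It is monotone on each cell, so $\|\varphi\|_V\le CN^{-7/24}/\Delta=CN^{-1/4}$.

We claim that $\int\varphi s_g\ge0$. Short and bad cells contribute zero. On a flat cell of a nonincreasing piece, $\varphi$ is nondecreasing. With $\bar G=G-\max G\le0$, the contribution of the cell is
$$\int\varphi\,d\bar G=[\varphi\bar G]-\int\bar G\,d\varphi.$$
The term $-\int\bar G\,d\varphi$ is nonnegative, and the boundary terms vanish at points of $T$. If the left endpoint is not in $T$, then $g=b_I\ge f$ on the cell, so $\varphi\ge0$. If the right endpoint is not in $T$, then $g=a_I\le f$, so $\varphi\le0$. In both cases the boundary term is nonnegative. Nondecreasing pieces are symmetric, and the claim follows.

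By (12), $\int\varphi(qh+Kh)\le O_\prec(N^{-3/4})$. Also $\int q\varphi h=\int q\varphi\bar h\ge\int q\varphi^2$. With (10) we obtain
$$c\|\varphi\|_2^2\le\int\varphi\,(q\varphi+K\varphi)\le\|\varphi\|_1\|K(h-\varphi)\|_\infty+O_\prec(N^{-3/4}).\tag{14}$$

*Step 3: conclusion.* We bound the Fourier coefficients of $h-\varphi$, which has three contributions.

On a short cell, $\int q(h-\bar h)=0$, and $\cos(kt)/q(t)$ oscillates by at most $C(1+|k|)\Delta^{1/2}$. So the short cells contribute at most $C(1+|k|)\Delta^{1/2}\|h\|_1$ to $\gamma_{h-\bar h}(k)$. The bad cells contribute at most $CN^{-\eta}\|h\|_2$, by the Cauchy–Schwarz inequality. The truncation satisfies
$$\|\bar h-\varphi\|_1\le N^{7/24}\|\bar h\|_2^2\prec N^{-3/8}.$$

Thus $\gamma_{h-\varphi}(k)\prec(1+|k|)N^{-1/3-\eta}$. Moreover, $\|h-\varphi\|_2\le C\|h\|_2$. Take $L=N^{\eta/4}$ in (9). Since $\alpha>1/2$, we get $\|K(h-\varphi)\|_\infty\prec N^{-1/3-\eta}$, with a smaller $\eta$. Now (14) gives $\|\varphi\|_2\prec N^{-1/3-\eta}$, and (9) gives the same bound for $\|K\varphi\|_\infty$. ∎

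Put $r=N^{-1/5}$ and $I_N=[t_0-2r,t_0+2r]$.

**Lemma 14.** *Let $g\in\mathcal F_m$ be random, possibly depending on a further parameter, and satisfy the conclusions of Lemma 13. With probability tending to one, $g(t_0-2r)>\theta+cr$ and $g(t_0+2r)<\theta-cr$. Uniformly in intervals $J\subset I_N$,*
$$\int_Js_g=\int_Js_f-N\int_Jqh+O_\prec\big(N^{1/3-\eta}(1+N^{1/3}|J|)\big).\tag{15}$$

*Proof.* Every interval of length $r$ contains a point at which $h\prec N^{-7/30}=o(r)$. Since $g$ is monotone near $t_0$ and $f'(t_0)<0$, this proves the first claim. It also shows that $|h|\le Cr$ on $[t_0-3r,t_0+3r]$.

For $t\in I_N$ it follows that $F_N(h^2)(t)\prec r^2+(Nr)^{-1}\prec N^{-2/5}$. The second bound in (9) gives $\|K(h^2)\|_\infty\prec N^{-2\alpha/3}$, and $2\alpha/3>1/3$. By (3) and (7),
$$\delta_J^2\le2\pi\int_Jy_t^*\Sigma_{h^2}y_t\,dt\prec N^{2/3-\eta}|J|.$$
With $x=N^{1/3}|J|$, the bound in (11) is therefore
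$$O_\prec(N^{1/3-\eta}x+N^{1/4}+N^{1/3-\eta/4}x^{1/4}).$$
By (8) and (13), $NQ_N(1_J,h)=N\int_Jqh+O_\prec(1+N^{2/3-\eta}|J|)$. ∎

### 6.4. Proof of Theorem 6

Put $t(x)=t_0+xN^{-1/3}$, $q_0=q(t_0)$ and $q_N(x)=q(t(x))$. For $t(x)\in I_N$, define
$$B_N(x)=N^{-1/3}\int_{t_0}^{t(x)}s_f,\qquad Y_N(x)=B_N(x)+N^{2/3}\int_{t_0}^{t(x)}q\,(f-\theta).$$
We first show that, in the topology of locally uniform convergence,
$$Y_N\xrightarrow{\mathcal L}Y,\qquad Y(x)=q_0^{1/2}W(x)+\tfrac12q_0f'(t_0)x^2.\tag{16}$$
The drift converges because $q$ is continuous and $f$ is differentiable at $t_0$. For the random part we condition on $\xi$.

A linear combination of values of $B_N$ has the form $N^{-1/3}(\varepsilon^\top M\varepsilon-\operatorname{tr}M)$. Here $M=\frac12A^\top R\Sigma_\varphi RA$, and $\varphi(t(x))=\chi(x)$ for a fixed step function $\chi$ with compact support. We have $\|M\|\le C$. By (8) and (9),
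$$2\|M\|_F^2=NQ_N(\varphi,\varphi)=N^{2/3}\Big\{q_0\int\chi^2+o_P(1)\Big\}.$$

The diagonal entries are $M_{jj}=\int\varphi(t)|(A^\top y_t)_j|^2\,dt$. The coordinates of $y_t$ are bounded and $\sum|\beta_j|<\infty$, so $|M_{jj}|\le C\|\varphi\|_1$. Also $\sum_j|M_{jj}|\le CN\|\varphi\|_1$. Hence $\sum_jM_{jj}^2=O(N^{1/3})$, and the diagonal is negligible.

A quadratic form with zero diagonal in i.i.d. standardized variables is asymptotically normal when $\|M\|/\|M\|_F\to0$ [de Jong (1987), Theorem 5.2]. This gives convergence of the finite-dimensional distributions.

By (3), $\|R\Sigma_JR\|_F^2\le CN|J|$. The Hanson–Wright inequality then yields
$$\mathbb E|B_N(x)-B_N(x')|^4\le C|x-x'|^2.$$
This proves tightness, and hence (16). It also gives $\mathbb E\sup_{|x|\le L}B_N(x)^4\le CL^2$. Summing over dyadic ranges, we get $\sup_x|B_N(x)|/(1+|x|)=O_P(1)$.

Now let $g$ be $\hat f$ or $\tilde f$, and put $v_N(x)=N^{1/3}\{g(t(x))-\theta\}$. By Lemmas 13 and 14, uniformly for $t(x)\in I_N$,
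$$N^{-1/3}\int_{t_0}^{t(x)}s_g=Y_N(x)-\int_0^xq_Nv_N+o_P(1)(1+|x|).\tag{17}$$

We use a switching relation, as in Groeneboom (1985). For fixed $z$, define $x_N(z)$ by $t(x_N(z))=\tau(\theta+zN^{-1/3})$, where $\tau$ refers to the piece containing $t_0$. By Lemma 14 this point lies in $I_N$ with probability tending to one. By Theorem 1, $x_N(z)$ maximizes the left-hand side of (17). It also maximizes $\int_0^xq_N(v_N-z)$, because $v_N$ crosses the level $z$ there. It therefore maximizes the sum of these two functions, which is
$$Y_N(x)-z\int_0^xq_N+o_P(1)(1+|x|).$$

This sum vanishes at $x=0$ and is at most $-cx^2+O_P(1)(1+|x|)$. Hence $x_N(z)=O_P(1)$. In any joint weak limit of $(Y_N,x_N(z))$, the second component maximizes $Y(x)-q_0zx$. That maximizer $x(z)$ is almost surely unique [Kim and Pollard (1990), Lemma 2.6]. So $Y_N$ and the variables $x_N(z)$, $z\in\mathbb Q$, converge jointly in law.

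Finally,
$$\{x_N(z)>0\}\subset\{v_N(0)>z\}\subset\{x_N(z)\ge0\}.$$
With $\beta=|f'(t_0)|/2$, Brownian scaling and translation show that $x(z)$ has the law of $-z/(2\beta)+(q_0\beta^2)^{-1/3}\zeta$. Thus $v_N(0)$ converges in law to $2(\beta/q_0)^{1/3}\zeta$. Since $q_0=1/\{2\pi f_*^2(t_0)\}$, this is the stated limit. ∎

### 6.5. Proof of Theorem 7

Let $g$ and $g^0$ be the unconstrained and constrained maximizers, with rescaled versions $v_N$ and $v_N^0$. Define $v$ and $v^0$ as in Section 4.3, but from the process $Y/q_0$.

The argument of Section 6.4 applies to $g^0$ on each side of $t_0$. For $z>0$ the crossing point maximizes over $x\le0$, and for $z<0$ it maximizes over $x\ge0$. The crossing points at rational levels determine a monotone function at its continuity points. Hence $(Y_N,v_N,v_N^0)$ converges in law to $(Y,v,v^0)$. The convergence is locally uniform in the first component and holds at continuity points in the other two.

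Far from $t_0$ the two maximizers need not agree, so we compare them by exchanging their local parts. Fix $L>1$.

- Let $v_N^1$ equal $v_N$ outside $[-L,L]$. Inside, let it equal $v_N^0$ truncated to the range $[v_N(L),v_N(-L)]$.
- Let $v_N^2$ equal $v_N^0$ outside $[-L,L]$. Inside, let it equal $v_N$ truncated to the range $[v_N^0(L),v_N^0(-L)]$.

The corresponding functions $g^1$ and $g^2$ belong to $\mathcal C$. If $v_N(L)\le0\le v_N(-L)$, then $g^1(t_0)=\theta$. On this event,
$$\ell(g^2)-\ell(g^0)\le\tfrac12\mathrm{LR}_N(\theta)\le\ell(g)-\ell(g^1).\tag{18}$$

We have $\|g-g^1\|_2=O_P(N^{-1/2})$. By (9), every function on the segment from $g^1$ to $g$ satisfies the conclusions of Lemma 13. The difference $v_N-v_N^1$ is supported in $[-L,L]$ and has total variation $O_P(1)$. Integrating (17) along the segment therefore gives
$$\ell(g)-\ell(g^1)=\Phi_N(v_N)-\Phi_N(v_N^1)+o_P(1),$$
where
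$$\Phi_N(\chi)=\int_{-L}^L\chi\,dY_N-\frac12\int_{-L}^Lq_N\chi^2.$$
In the same way, $\ell(g^2)-\ell(g^0)=\Phi_N(v_N^2)-\Phi_N(v_N^0)+o_P(1)$.

Let $\Omega_L$ be the event that $v(-L)>0>v(L)$ and $v=v^0$ outside $(-L+1,L-1)$. Then $\mathbb P(\Omega_L)\to1$ as $L\to\infty$. Almost surely $v$ is continuous at $\pm L$. In an almost sure representation of the weak convergence, on $\Omega_L$ we have $v_N^1\to v^0$ and $v_N^2\to v$ almost everywhere. By integration by parts, both outer terms in (18) then converge to
$$\int(v-v^0)\,dY-\frac{q_0}2\int\{v^2-(v^0)^2\}.$$

On each maximal interval where $v$ is constant, the increment of $Y$ is $q_0v$ times the length of the interval. The same holds for $v^0$, on each side of the origin, wherever $v^0\ne0$. Hence
$$\int(v-v^0)\,dY=q_0\int\{v^2-(v^0)^2\}.$$
Letting $L\to\infty$, we conclude that $\mathrm{LR}_N(\theta)$ converges in law to $q_0\int\{v^2-(v^0)^2\}$. By Brownian scaling this variable has the law of $\mathbb D$. ∎

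### 6.6. Proofs of Corollary 8 and Theorem 9

*Proof of Corollary 8.* Apply Theorem 2 to the class with $\lfloor\log N\rfloor$ pieces, for which $\kappa=N^{o(1)}$. Uniformly in $m\le k\le\log N$,
$$0\le\max_{\mathcal F_k}\ell-\ell(f)\prec N^{1/3}.$$
Step 1 of the proof of Lemma 13, with fixed small $\rho_i$, shows that any function close enough to $f$ in $L^2$ needs at least $m$ pieces. So $\|h\|_2\ge c$ on $\mathcal F_k$ when $k<m$. By (4) and (10), for these $k$,
$$\max_{\mathcal F_k}\ell-\ell(f)\le-N^{1-o(1)}$$
with probability tending to one. The penalty $k\sqrt N$ therefore selects $k=m$. ∎

*Proof of Theorem 9.* Define $\delta$ by $Nq_0f'(t_0)^2\delta^3=3$. Let $g$ equal $f(t_0-\delta)$ on $[t_0-\delta,t_0]$ and $f$ elsewhere. For large $N$, $g$ belongs to $U\cap\mathcal F_m$, and $\|h\|_V=O(\delta)$.

Given $\xi$, the Kullback–Leibler divergence between the two Gaussian laws is $\frac12NQ_N(h,h)\{1+o(1)\}$. By (8) and (9), this equals
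$$\tfrac12N\int qh^2+o_P(1)=\tfrac12+o_P(1).$$
By Pinsker's inequality, the total variation distance between the two laws of the data is at most $\frac12+o(1)$. Le Cam's two-point bound shows that the larger of the two risks is at least $\{\frac18+o(1)\}h(t_0)^2$. Finally,
$$h(t_0)\sim|f'(t_0)|\delta=\{6\pi f_*^2(t_0)|f'(t_0)|/N\}^{1/3}.\qquad∎$$
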